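\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Uniqueness for critical quasi-linear Hartree equations]{Uniqueness and classification of nonnegative solutions to $D^{1,p}$-critical quasi-linear Schr\"odinger--Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Li and Liu showed that the positive finite-energy solutions of
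\[
-\Delta_p u=\left(|x|^{-2p}\ast u^{p}\right)u^{p-1}\qquad\text{in }\R^N,\qquad 1<p<\tfrac N2,
\]
are radially symmetric, and conjectured that they are unique up to translations and dilations. We prove this conjecture. More generally, let $1<p<N$, $0<\sigma<N$ and $q=\frac{p(2N-\sigma)}{2(N-p)}>1$. We show that $-\Delta_p u=(|x|^{-\sigma}\ast u^{q})u^{q-1}$ has exactly one positive radial solution with a given value at the origin. No finite-energy or decay rate assumption is needed for this. It follows that the extremals of the associated nonlocal Sobolev inequality are unique up to symmetries. Together with the known symmetry theorems, it also classifies all nonnegative finite-energy solutions. The proof slides logarithmic derivatives of solutions past each other, and rests on the total positivity of order two of the Riesz interaction between concentric balls.
\end{abstract}

\maketitle

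{\small\noindent{\bf Keywords:} $p$-Laplacian; Hartree nonlinearity; Uniqueness; Classification of solutions; Total positivity; The sliding method.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $N\geq3$ and $1<p<\frac N2$. We study the uniqueness of weak solutions to
\begin{equation}\label{model}
-\Delta_p u=\left(|x|^{-2p}\ast u^{p}\right)u^{p-1}\quad\text{in }\R^N,\qquad u\geq0,\qquad u\in D^{1,p}(\R^N).
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and $D^{1,p}(\R^N)$ consists of the functions in $L^{p^\star}(\R^N)$, $p^\star=\frac{Np}{N-p}$, with gradient in $L^p(\R^N)$. Translations and the dilations
\[
u_\lambda(x):=\lambda^{\frac{N-p}{p}}u(\lambda x),\qquad\lambda>0,
\]
map solutions to solutions. Up to a multiplier, \eqref{model} is the Euler--Lagrange equation of the sharp inequality
\begin{equation}\label{ineq0}
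\int_{\R^N}\int_{\R^N}\frac{|u(x)|^p|u(y)|^p}{|x-y|^{2p}}\dd x\dd y\leq S\,\|\nabla u\|_{L^p}^{2p},
\end{equation}
which has extremals by the work of Lions \cite{Lions}.

For the local equation $-\Delta_pu=u^{p^\star-1}$, the radial solutions were found by Guedda and V\'eron \cite{GV}. The symmetry of finite-energy solutions was proved in \cite{DMMS,Vet,Sci}, and the energy assumption has recently been removed by Zhang \cite{Zh}. For $p=2$, the critical Hartree equations are conformally invariant and their solutions are explicit \cite{Liu,DY,GHPS}. For $p\neq2$ this invariance is lost, and what is known about \eqref{model} is the following theorem of Dai, Li and Liu.

\begin{thm}[{\cite[Theorems 1.5 and 1.7]{DLL}}]\label{thDLL}
A nonzero weak solution $u$ of \eqref{model} is positive, of class $C^1$, and radially symmetric and strictly decreasing about some point. For large $|x|$, the functions $u$ and $|\nabla u|$ are comparable to $|x|^{-\frac{N-p}{p-1}}$ and $|x|^{-\frac{N-1}{p-1}}$ respectively.
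\end{thm}

They conjectured \cite[Conjecture 1.10]{DLL} that the radial profile is unique up to dilation. Their symmetry theory has since been extended to Hardy potentials by Cao, Dai and Li \cite{CDL}, and to more singular kernels by Le \cite{Le}. To our knowledge, the uniqueness question has remained open.

The obstacle is that the radial equation is not an initial value problem, since the potential at the origin already depends on the whole profile. For the Newton kernel $|x|^{2-N}$ one can pass to a local system, as in Lieb's work \cite{Lieb77}. In that setting, with $p=2$ and a Hardy potential, Gu and Yang \cite{GY} recently proved uniqueness for the critical equation by means of a cooperative system for logarithmic derivatives. For the subcritical semilinear Choquard equation, Xia, Zhang and Zhang \cite{XZZ} obtained uniqueness results for kernels $|x|^{-\sigma}$ with $\sigma\leq N-2$. Their proof combines the total positivity of the radial Riesz kernel with spectral and variational arguments. See also Fan, Li and Zhang \cite{FLZ} on the Choquard equation.

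\subsection{Main results}
We treat radial solutions without assuming that their energy is finite.

\begin{defn}[Radial solution]\label{defrad}
A \emph{radial solution} of the equation in \eqref{model} is a positive function $u\in C^1([0,\infty))$ with $u'(0)=0$, such that $V_u:=|x|^{-2p}\ast u^p$ is finite and
\[
-\left(r^{N-1}|u'|^{p-2}u'\right)'=r^{N-1}V_u\,u^{p-1}\qquad\text{in }(0,\infty).
\]
\end{defn}

\begin{thm}[Uniqueness of radial solutions]\label{th1}
Let $N\geq3$ and $1<p<\frac N2$. There is exactly one radial solution $U$ with $U(0)=1$, and it belongs to $D^{1,p}(\R^N)$. The function $-rU'(r)/U(r)$ increases strictly from $0$ to $\frac{N-p}{p-1}$, and $r^{\frac{N-p}{p-1}}U(r)$ increases to a finite limit.
\end{thm}

\begin{thm}[Classification]\label{th2}
Let $N\geq3$ and $1<p<\frac N2$. The nonzero weak solutions of \eqref{model} are exactly the functions
\[
u(x)=\lambda^{\frac{N-p}{p}}U(\lambda|x-x_0|),\qquad\lambda>0,\quad x_0\in\R^N.
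\]
\end{thm}

\begin{cor}\label{cor1}
The extremals of \eqref{ineq0} are exactly the functions $c\,U(\lambda|x-x_0|)$ with $c\in\R\setminus\{0\}$, $\lambda>0$ and $x_0\in\R^N$. In particular, every nonzero weak solution of \eqref{model} is an extremal.
\end{cor}

Theorems \ref{th1} and \ref{th2} prove the conjecture of Dai, Li and Liu in its whole range.

We now describe the method. Write $f\succeq g$ if $f/g$ is nondecreasing. This is the likelihood ratio order from the theory of total positivity \cite{Kar}. We regard the flux $M=r^{N-1}|u'|^{p-1}$ as a fixed point of a map that commutes with dilations, and we show that this map preserves $\succeq$. The sliding method of Berestycki and Nirenberg \cite{BN} can then be applied, not to $u$, but to $rM'/M$.

The Riesz interaction of two concentric \emph{spheres} is totally positive of order two when $\sigma\leq N-2$, and this is the property used in \cite{XZZ}. It does not hold for all $\sigma$: for $\sigma\geq N-1$ the interaction is infinite on the diagonal. In \eqref{model} we have $\sigma=2p$, which for $N=3,4$ always exceeds $N-2$. We therefore decompose $u^p$ into indicator functions of \emph{balls}, as is done for aggregation-diffusion equations in \cite{DYY}, and we also integrate the potential over balls. The interaction of two balls in $\R^N$ reduces to that of two spheres in $\R^{N+2}$, which has the required positivity for every $\sigma<N$ (Lemma \ref{lemker}). An integration by parts shows that the order of the integrated potentials is all that is needed (Lemma \ref{lemM}).

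\subsection{Extensions to general $D^{1,p}$-critical Hartree equations}
We prove the results above for the whole family
\begin{equation}\label{gen}
-\Delta_pu=V_u\,u^{q-1}\quad\text{in }\R^N,\qquad V_u:=|x|^{-\sigma}\ast u^q,
\end{equation}
under the assumptions
\begin{equation}\label{range}
N\geq2,\qquad1<p<N,\qquad0<\sigma<N,\qquad q:=\frac{p(2N-\sigma)}{2(N-p)}>1.
\end{equation}
The condition $q>1$ is automatic if $\sigma\leq2p$ or $p\geq\frac{2N}{N+2}$. Radial solutions of \eqref{gen} are defined as in Definition \ref{defrad}, with right-hand side $r^{N-1}V_uu^{q-1}$. The associated sharp inequality is
\begin{equation}\label{ineq}
\cI(u):=\int_{\R^N}\int_{\R^N}\frac{|u(x)|^q|u(y)|^q}{|x-y|^{\sigma}}\dd x\dd y\leq S\,\|\nabla u\|_{L^p}^{2q}.
\end{equation}
In the range \eqref{range}, the following symmetry theorem is known.

\begin{thm}[{\cite[Theorem 1.11]{DLL} if $\sigma\leq2p$; \cite[Theorem 1]{Le} if $\sigma>2p$}]\label{thsym}
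Assume \eqref{range}. Every positive weak solution $u\in D^{1,p}(\R^N)$ of \eqref{gen} is radially symmetric and decreasing about some point.
\end{thm}

Le \cite{Le} also found that the decay rate of solutions depends on the sign of
\[
\Lambda:=\frac{2p-(2-p)\sigma}{2(p-1)}.
\]
Put $m:=\frac{N-p}{p-1}$. Let $\gamma:=m$ if $\Lambda>0$ and $\gamma:=\frac{\sigma-p}{p-q}$ if $\Lambda\leq0$, and set
\[
\Gamma(r):=\begin{cases}(1+r)^{-\gamma}&\text{if }\Lambda\neq0,\\ (1+r)^{-m}\left(\log(e+r)\right)^{\frac1{p-q}}&\text{if }\Lambda=0.\end{cases}
\]
Uniqueness holds in all three regimes.

\begin{thm}[Uniqueness of radial solutions]\label{gth1}
Assume \eqref{range}. Equation \eqref{gen} has exactly one radial solution $U$ with $U(0)=1$. It belongs to $D^{1,p}(\R^N)$ and is comparable to $\Gamma$. The function $-rU'(r)/U(r)$ increases strictly from $0$ to $\gamma$. If $\Lambda\neq0$, then $r^\gamma U(r)$ increases to a finite limit.
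\end{thm}

\begin{thm}[Classification]\label{gth2}
Assume \eqref{range}, and let $U$ be as in Theorem \ref{gth1}.

{\rm(i)} The extremals of \eqref{ineq} are exactly the functions $c\,U(\lambda|x-x_0|)$ with $c\in\R\setminus\{0\}$, $\lambda>0$ and $x_0\in\R^N$.

{\rm(ii)} The nonzero nonnegative weak solutions of \eqref{gen} in $D^{1,p}(\R^N)$ are exactly the functions $U_\lambda(|x-x_0|)$ with $\lambda>0$ and $x_0\in\R^N$.
\end{thm}

\begin{rem}
Theorems \ref{th1}, \ref{th2} and Corollary \ref{cor1} are the case $\sigma=2p$, in which $q=p$ and $\Lambda=p>0$. For that case the reader may skip everything concerning $\Lambda\leq0$. The results of \cite{DLL,Le} are used only through Theorem \ref{thsym}, and only for Theorem \ref{gth2}(ii). We make no claim about $q\leq1$, or about nonradial solutions of infinite energy.
\end{rem}

Section \ref{sec2} contains the comparison principles for the order $\succeq$. In Section \ref{sec3} we construct a reference solution and study the behavior of solutions at $0$ and $\infty$. Theorem \ref{gth1} is proved in Section \ref{sec4}, and Theorem \ref{gth2} in Section \ref{sec5}.

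From now on \eqref{range} is assumed. We write $B_r$ for the ball of radius $r$ about the origin, and $f\asymp g$ if $f/g$ lies between two positive constants. Unless an interval is specified, $\asymp$ and $\succeq$ refer to $(0,\infty)$. For a positive function $f$ we put
\[
\D f:=rf'(r),\qquad \E f:=\D f/f.
\]
For locally Lipschitz positive functions, $f\succeq g$ is equivalent to $\E f\geq\E g$ a.e. The constants $c,C>0$ may depend on the parameters and on the solutions under consideration.

\section{Preliminaries}\label{sec2}

Put $a:=\frac{N-p}{p}$ and $p':=\frac p{p-1}$. Direct computation gives
\begin{equation}\label{exp1}
aq=N-\tfrac\sigma2,\qquad2q>p,\qquad\Lambda=\sigma+(q-1)m-N=\sigma-p-(p-q)m.
\end{equation}
If $\Lambda\leq0$, then $(2-p)\sigma\geq2p$, so $p<2$ and $\sigma>2p$. It follows that
\begin{equation}\label{exp2}
q<p,\qquad\gamma\leq m,\qquad q\gamma>N\qquad\text{if }\Lambda\leq0.
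\end{equation}
Here the last inequality is equivalent to $\sigma<N+p$, and $\gamma=m$ exactly when $\Lambda=0$.

We shall use Chebyshev's inequality. Let $P$ be a probability measure on $(0,\infty)$ with positive density, let $f$ be strictly decreasing and $\varphi$ nondecreasing, and let $f$, $\varphi$, $f\varphi$ be integrable. Then
\begin{equation}\label{cheb}
\int f\varphi\dd P\leq\int f\dd P\int\varphi\dd P,
\end{equation}
with strict inequality unless $\varphi$ is constant.

\subsection{The interaction of two concentric balls}
Define
\[
h(s):=\int_0^\pi\left(1+s^2-2s\cos\alpha\right)^{-\frac\sigma2}\sin^N\alpha\dd\alpha,\qquad\eta:=-\E h.
\]

\begin{lem}\label{lemker}
{\rm(i)} We have $h\in C^1([0,\infty))$, $h(1/s)=s^\sigma h(s)$ and $h\asymp(1+s)^{-\sigma}$. For some $c_0=c_0(N,\sigma)>0$,
\begin{equation}\label{balls}
\frac1{|S^{N-1}|}\int_{B_r}\int_{B_\rho}\frac{\mathrm{d}y\dd x}{|x-y|^\sigma}=c_0\,r^N\rho^{N-\sigma}h(r/\rho).
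\end{equation}

{\rm(ii)} The function $\eta$ is continuous and strictly increasing on $(0,\infty)$. Moreover $\eta(s)+\eta(1/s)=\sigma$, and $\eta(s)/s^2\to\eta_0:=\frac{\sigma(N-\sigma)}{N+2}$ as $s\to0$.
\end{lem}

\begin{proof}
(i) Since $1+s^2-2s\cos\alpha=(s-\cos\alpha)^2+\sin^2\alpha$, the $s$-derivative of the integrand is bounded by $\sigma\sin^{N-\sigma-1}\alpha$, which is integrable. Hence $h\in C^1$. The inversion formula is immediate, and it implies $h\asymp(1+s)^{-\sigma}$.

Choose $\Psi$ with $\Psi'(d)=d^{1-\sigma}/(N-\sigma)$, so that $\Delta\Psi(|x|)=|x|^{-\sigma}$ in the sense of distributions. Let $r\neq\rho$. We integrate by parts once in $x$ and once in $y$. This is justified by mollifying the two indicator functions, whose gradients have disjoint supports. We obtain
\begin{align*}
\int_{B_r}\int_{B_\rho}\frac{\mathrm{d}y\dd x}{|x-y|^\sigma}&=-\int_{\partial B_r}\int_{\partial B_\rho}\Psi(|x-y|)\frac{x\cdot y}{r\rho}\dd S_y\dd S_x\\
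&=-C(r\rho)^{N-1}\int_0^\pi\Psi(d)\cos\alpha\,\sin^{N-2}\alpha\dd\alpha,
\end{align*}
where $d^2=r^2+\rho^2-2r\rho\cos\alpha$ and $C=C(N)>0$. Since $\partial_\alpha\Psi(d)=r\rho\,d^{-\sigma}\sin\alpha/(N-\sigma)$, an integration by parts in $\alpha$ gives \eqref{balls}. The case $r=\rho$ follows by continuity.

(ii) Continuity and the identity $\eta(s)+\eta(1/s)=\sigma$ follow from (i). Up to a constant, $\rho^{-\sigma}h(r/\rho)$ is the mean of $|x-y|^{-\sigma}$ over the spheres $|x|=r$, $|y|=\rho$ in $\R^{N+2}$. For $r<\rho$ it is smooth, and its radial Laplacians in $\R^{N+2}$ with respect to $r$ and to $\rho$ agree. This means that
\[
\D(\D+N)h=s^2(\D+\sigma)(\D+\sigma-N)h\qquad\text{for }0<s<1.
\]
In terms of $\eta$,
\begin{equation}\label{ric}
(1-s^2)\D\eta=s^2(\sigma-\eta)(N-\sigma+\eta)-\eta(N-\eta).
\end{equation}
The function $h$ extends to an even analytic function near $0$, so \eqref{ric} gives $\eta=\eta_0s^2+O(s^4)$, and $\D\eta>0$ for small $s$.

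Suppose that $\D\eta$ has a first zero $s_1\in(0,1)$. Then $\eta>0$ on $(0,s_1]$. Also $\eta<\sigma$ there, because $\eta=\sigma$ would give $\D\eta<0$ in \eqref{ric}. Differentiating \eqref{ric} at $s_1$, we find
\[
(1-s_1^2)\D^2\eta(s_1)=2s_1^2\left(\sigma-\eta(s_1)\right)\left(N-\sigma+\eta(s_1)\right)>0.
\]
This is impossible at a first zero of $\D\eta$. Hence $\eta$ is strictly increasing on $(0,1]$, and by the identity above on $(0,\infty)$.
\end{proof}

A \emph{density} will mean a positive continuous function $\mu$ on $(0,\infty)$ with $\int_0^\infty\rho^{N-\sigma}\mu\dd\rho<\infty$. For a density $\mu$ put
\begin{equation}\label{defH}
H[\mu](r):=c_0r^N\int_0^\infty h(r/\rho)\rho^{N-\sigma}\mu(\rho)\dd\rho\asymp r^N\int_0^\infty\frac{\rho^N\mu(\rho)}{(r+\rho)^\sigma}\dd\rho,
\end{equation}
and $\zeta[\mu]:=N-\E H[\mu]$. Let $P_r^\mu$ be the probability measure proportional to $h(r/\rho)\rho^{N-\sigma}\mu\dd\rho$, or equivalently to $h(\rho/r)\rho^N\mu\dd\rho$. Differentiation under the integral sign gives
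\begin{equation}\label{zeta}
\zeta[\mu](r)=\int\eta(r/\rho)\dd P^\mu_r(\rho),\qquad\sigma-\zeta[\mu](r)=\int\eta(\rho/r)\dd P^\mu_r(\rho).
\end{equation}
In particular, $\zeta[\mu]$ is continuous and $0<\zeta[\mu]<\sigma$.

\begin{lem}\label{lemH}
Let $\mu,\tilde\mu$ be densities.

{\rm(i)} If $\mu\succeq\tilde\mu$, then $\zeta[\mu]\leq\zeta[\tilde\mu]$, that is, $H[\mu]\succeq H[\tilde\mu]$. If $\mu/\tilde\mu$ is also not constant, then $\zeta[\mu]<\zeta[\tilde\mu]$ everywhere.

{\rm(ii)} If $\mu\asymp\tilde\mu$, then $H[\mu]\asymp H[\tilde\mu]$, $H[\mu]'\asymp H[\tilde\mu]'$ and $\sigma-\zeta[\mu]\asymp\sigma-\zeta[\tilde\mu]$.
\end{lem}

\begin{proof}
For (i), apply \eqref{cheb} with $P=P_r^{\tilde\mu}$, $f(\rho)=\eta(r/\rho)$ and $\varphi=\mu/\tilde\mu$. Part (ii) follows from \eqref{defH}, \eqref{zeta} and $N-\sigma<\E H[\mu]<N$.
\end{proof}

Suppose that $v\in C^1([0,\infty))$ is positive, $v'<0$ on $(0,\infty)$, and $V_v$ is finite. Then $v(\infty)=0$, the function $\mu_v:=-(v^q)'$ is a density, and $v^q=\int_0^\infty\mathbf 1_{B_\rho}\,\mu_v(\rho)\dd\rho$. By \eqref{balls},
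\[
H_v(r):=\int_0^rs^{N-1}V_v(s)\dd s=H[\mu_v](r).
\]
We write $\zeta_v:=\zeta[\mu_v]$ and $z_v:=-\E v$.

\subsection{Comparison principles for ratios}
Call a positive function $H\in C^1((0,\infty))$ \emph{admissible} if $N-\sigma\leq\E H\leq N$ and $H\asymp r^N$ on $(0,1]$. Every $H[\mu]$ is admissible. Define
\[
\cM[v,H](r):=\int_0^rv^{q-1}H'\dd s,\qquad\cG[M](r):=\int_r^\infty\left(s^{1-N}M(s)\right)^{\frac1{p-1}}\dd s.
\]

If $u$ is a radial solution, then $V_u$ is continuous and positive. Integrating the equation shows that $u'<0$ on $(0,\infty)$ and
\begin{equation}\label{fix}
M_u:=r^{N-1}|u'|^{p-1}=\cM[u,H_u],\qquad u=\cG[M_u].
\end{equation}
Since $M_u$ is increasing, \eqref{fix} gives $u\geq r|u'|/m$. Thus $0<z_u\leq m$.

\begin{lem}\label{lemG}
Let $M\succeq\tilde M$ be positive continuous functions, comparable to $r^N$ on $(0,1]$, such that $v=\cG[M]$ and $w=\cG[\tilde M]$ are finite. Then $v\succeq w$ and $\mu_v\succeq\mu_w$. If $M/\tilde M$ is not constant, then $\mu_v/\mu_w$ is not constant and $\lim_{r\to0}z_v/z_w<1$. If $M/\tilde M$ is strictly increasing, then $z_v<z_w$ everywhere.
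\end{lem}

\begin{proof}
The function $\psi:=v'/w'=(M/\tilde M)^{1/(p-1)}$ is nondecreasing, so
\[
v(r)=\int_r^\infty\psi|w'|\dd s\geq\psi(r)w(r).
\]
The inequality is strict unless $\psi$ is constant on $(r,\infty)$. The same holds at $r=0$, with $\psi(0+)$ in place of $\psi(r)$. All the claims now follow from $z_v/z_w=\psi w/v$ and $\mu_v/\mu_w=(v/w)^{q-1}\psi$.
\end{proof}

\begin{lem}\label{lemM}
Let $H,\tilde H$ be admissible. Let $v,w$ be positive, nonincreasing and locally Lipschitz on $[0,\infty)$. Then
\begin{equation}\label{defJ}
\E\cM[v,H]=\frac{\E H}{1+J},\qquad J(r):=(q-1)\int_0^rz_v(s)\,\frac{(v^{q-1}H)(s)}{(v^{q-1}H)(r)}\,\frac{\mathrm ds}s.
\end{equation}
If $v\succeq w$ and $H\succeq\tilde H$, then $\cM[v,H]\succeq\cM[w,\tilde H]$. Moreover, $\E\cM[v,H]>\E\cM[w,\tilde H]$ at every point where $\E H>\E\tilde H$.
\end{lem}

\begin{proof}
Integration by parts gives
\begin{equation}\label{parts}
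\cM[v,H](r)=(v^{q-1}H)(r)+(q-1)\int_0^rz_v\,v^{q-1}H\,\frac{\mathrm ds}s.
\end{equation}
Since $\D\cM[v,H]=v^{q-1}H\,\E H$, this proves \eqref{defJ}. Under the order assumptions we have $0\leq z_v\leq z_w$ a.e. and $v^{q-1}H\succeq w^{q-1}\tilde H$. So the integrand of $J$ for $(v,H)$ is at most the one for $(w,\tilde H)$. Together with $\E H\geq\E\tilde H>0$, this gives the claims.
\end{proof}

When $\Lambda\leq0$, the equation with a frozen potential is sublinear. The next lemma is a version for ratios of the existence and uniqueness theory for such equations, cf.\ Brezis and Kamin \cite{BK}.

\begin{lem}\label{lemsub}
Let $\Lambda\leq0$, and put $T_Hv:=\cG[\cM[v,H]]$.

{\rm(i)} Let $H\succeq\tilde H$ be admissible. Let $v,w$ be positive continuous functions on $[0,\infty)$ with $v=T_Hv$ and $w=T_{\tilde H}w$. Then $v\succeq w$ and $\cM[v,H]\succeq\cM[w,\tilde H]$.

{\rm(ii)} Let $H\asymp r^N(1+r)^{-\sigma}$ be admissible. Then $T_H$ has a positive continuous fixed point $v$ with
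\begin{equation}\label{prof}
v\asymp\Gamma,\qquad|v'|\asymp r^{\frac1{p-1}}\ \text{ on }(0,1],\qquad|v'|\asymp\Gamma/r\ \text{ on }[1,\infty).
\end{equation}
\end{lem}

\begin{proof}
Put $\theta:=\frac{q-1}{p-1}$. By \eqref{exp2}, $0<\theta<1$.

(i) The functions $v,w$ belong to $C^1([0,\infty))$ and decrease to $0$. Write $M=\cM[v,H]$, $\tilde M=\cM[w,\tilde H]$, $\phi=v/w$ and $\psi=v'/w'$. Then
\[
\psi^{p-1}=M/\tilde M,\qquad\phi'=\frac{|w'|}w(\phi-\psi).
\]
Let $\hat\phi(r):=\max_{[0,r]}\phi$ and $\hat v:=\hat\phi w$. The function $\hat v$ is locally Lipschitz. At almost every point its derivative equals $\hat\phi w'$ or $v'$, so it is nonincreasing. Since $\hat v\succeq w$, Lemma \ref{lemM} shows that $\hat M:=\cM[\hat v,H]\succeq\tilde M$.

Put $k:=\phi/\hat\phi\leq1$, and suppose that $k\not\equiv1$. Call $r$ a \emph{record} if $k(r)=\min_{[0,r]}k<1$. Records exist. Let $r$ be one, and choose $s\in[0,r)$ with $\phi(s)=\hat\phi(r)$. By the mean value theorem there are points $s_j\downarrow s$, $s<s_j<r$, with $\phi'(s_j)\leq0$, that is, $\psi(s_j)\geq\phi(s_j)$. Since $k(r)\hat v\leq v\leq\hat v$ on $[0,r]$,
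\[
\psi(r)^{p-1}\geq k(r)^{q-1}\frac{\hat M(r)}{\tilde M(r)}\geq k(r)^{q-1}\frac{\hat M(s_j)}{\tilde M(s_j)}\geq k(r)^{q-1}\psi(s_j)^{p-1}\geq k(r)^{q-1}\phi(s_j)^{p-1}.
\]
Letting $j\to\infty$, we obtain at every record $r$
\begin{equation}\label{record}
\psi(r)\geq\hat\phi(r)^{1-\theta}\phi(r)^\theta>\phi(r),\qquad\text{and hence}\quad\phi'(r)<0.
\end{equation}

Fix a record $r_0$ and put $A:=\hat\phi(r_0)>\phi(r_0)$. If $\phi'<0$ on $[r_0,r_1)$, then $r_1$ is again a record, and so $\phi'(r_1)<0$. Therefore every $r\geq r_0$ is a record, and $\hat\phi\equiv A$ on $[r_0,\infty)$. On this interval \eqref{record} gives $v^{-\theta}|v'|\geq A^{1-\theta}w^{-\theta}|w'|$. Integrating over $(r_0,\infty)$ yields $\phi(r_0)\geq A$, a contradiction. Thus $k\equiv1$, that is, $v\succeq w$. The second claim follows from Lemma \ref{lemM}.

(ii) We have $H'\asymp r^{N-1}(1+r)^{-\sigma}$. Hence $\cM[\Gamma,H]\asymp r^N$ on $(0,1]$, while on $[1,\infty)$
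\[
\cM[\Gamma,H]\asymp\begin{cases}r^{(p-1)(m-\gamma)}&\text{if }\Lambda<0,\\ (\log(e+r))^{\frac{p-1}{p-q}}&\text{if }\Lambda=0.\end{cases}
\]
In both cases $T_H\Gamma\asymp\Gamma$. The map $T_H$ preserves the pointwise order and is homogeneous of degree $\theta<1$. So $T_H(c\Gamma)\geq c\Gamma$ for small $c$, and $T_H(C\Gamma)\leq C\Gamma$ for large $C$. The iterates $T_H^n(c\Gamma)$ increase to a fixed point $v$ with $c\Gamma\leq v\leq C\Gamma$. Finally, $r^{N-1}|v'|^{p-1}=\cM[v,H]\asymp\cM[\Gamma,H]$ gives \eqref{prof}.
\end{proof}

\section{Existence and asymptotic behaviors of radial solutions}\label{sec3}

\subsection{A reference solution}
The existence of an extremal goes back to Lions \cite{Lions}, and a decay bootstrap for general finite-energy solutions is carried out in \cite{Le}. In the radial class both arguments are short, and we include them. The first follows the scheme of Lieb \cite{Lieb83}.

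\begin{lem}\label{lemex}
Inequality \eqref{ineq} has a nonnegative, radial, nonincreasing extremal.
\end{lem}

\begin{proof}
The Hardy--Littlewood--Sobolev inequality gives $\cI(u)\leq C\|u\|_{L^{p^\star}}^{2q}$, so $S<\infty$. It also shows that $\cI$ is uniformly continuous on bounded subsets of $L^{p^\star}$. By the Riesz and P\'olya--Szeg\H{o} inequalities, there are nonnegative, radial, nonincreasing $u_n$ with $\|\nabla u_n\|_{L^p}=1$ and $\cI(u_n)\to S$. They satisfy $u_n\leq Cr^{-a}$. By Hardy's inequality,
\[
c\leq\int u_n^{p^\star}\dd x\leq\Big(\sup_rr^au_n\Big)^{p^\star-p}\int\frac{u_n^p}{|x|^p}\dd x\leq C\Big(\sup_rr^au_n\Big)^{p^\star-p}.
\]
After dilations we may thus assume that $u_n\geq c$ on $B_1$. A subsequence converges weakly and a.e.\ to some $u$ with $A:=\|\nabla u\|_{L^p}^p\in(0,1]$. By the nonlocal Brezis--Lieb lemma (cf.\ \cite[Lemma 2.4]{MVS}),
\[
\cI(u_n)=\cI(u)+\cI(u_n-u)+o(1).
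\]
Indeed, in $L^{p^\star/q}$ we have $u_n^q-|u_n-u|^q\to u^q$ strongly and $|u_n-u|^q\to0$ weakly.

Let $\tau_L(t):=(\min\{t,L\}-1/L)_+$. By bounded convergence, $\tau_L(u_n)\to\tau_L(u)$ in $L^{p^\star}$. The gradients of $\tau_L(u_n)$ and $u_n-\tau_L(u_n)$ live on disjoint sets. Hence, by weak lower semicontinuity,
\[
\limsup_{n\to\infty}\cI\left(u_n-\tau_L(u_n)\right)\leq S\left(1-\|\nabla\tau_L(u)\|_{L^p}^p\right)^{2q/p}.
\]
Letting $L\to\infty$ gives $\limsup_n\cI(u_n-u)\leq S(1-A)^{2q/p}$. Therefore
\[
S\leq\cI(u)+S(1-A)^{2q/p}\leq S\left(A^{2q/p}+(1-A)^{2q/p}\right).
\]
Since $2q>p$, this forces $A=1$ and $\cI(u)=S$.
\end{proof}

Because $q>1$ and $2q\neq p$, every nonnegative extremal has a positive multiple that is a weak solution of \eqref{gen}.

\begin{lem}\label{lemreg}
Let $u\in D^{1,p}(\R^N)$ be a nonzero, nonnegative, radial, nonincreasing weak solution of \eqref{gen}. Then $u$ is a radial solution, and $u=O(r^{-\gamma+\delta})$ as $r\to\infty$ for every $\delta>0$.
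\end{lem}

\begin{proof}
Radial test functions give
\begin{equation}\label{inteq}
u=\cG[M]\quad\text{on }(0,\infty),\qquad M(r)=\int_0^rs^{N-1}V_uu^{q-1}\dd s>0.
\end{equation}
Put $\Theta:=\frac{2q-1}{p-1}>1$ and $W:=r^au$. Since $W(r)^{p^\star}\leq C\int_{B_r\setminus B_{r/2}}u^{p^\star}$, the function $W$ is bounded and tends to $0$ at $0$ and at $\infty$.

{\bf Step 1.} We show that $W\leq C\min\{r,1/r\}^\varepsilon$ for some $\varepsilon>0$.

For small $\varepsilon>0$, let $\Omega(r):=\sup_{s>0}W(s)\min\{s/r,r/s\}^\varepsilon$. This function also tends to $0$ at both ends. We have $u\leq\Omega(1)r^{-a}\max\{r,1/r\}^\varepsilon$. Recall that $|x|^{-\sigma}\ast|x|^{-b}=C|x|^{N-\sigma-b}$ for $N-\sigma<b<N$. Using \eqref{exp1} and \eqref{inteq}, we obtain in turn
\[
V_u\leq C\,\Omega(1)^qr^{-\frac\sigma2}\max\{r,1/r\}^{q\varepsilon},\qquad M\leq C\,\Omega(1)^{2q-1}r^a\max\{r,1/r\}^{(2q-1)\varepsilon},
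\]
and $W(1)\leq C\,\Omega(1)^\Theta$, with $C$ independent of $u$. Applying this to all dilates of $u$ gives $W\leq C\,\Omega^\Theta$. Hence $W\leq\Omega/2$ outside some interval $[1/R,R]$.

Since $\Omega(s)\min\{s/r,r/s\}^\varepsilon\leq\Omega(r)$, the supremum defining $\Omega(r)$ can be restricted to $s\in[1/R,R]$. This gives $W\leq\Omega\leq C\min\{r,1/r\}^\varepsilon$.

{\bf Step 2.} We improve the exponents. Define the affine functions
\[
\Phi_1(\beta):=a+\Theta(\beta-a),\quad\Phi_2(\beta):=\frac{(q-1)\beta-p}{p-1},\quad\Phi_3(\beta):=\frac{(q-1)\beta+\sigma-p}{p-1}.
\]
Below, $\delta>0$ is arbitrarily small.

Suppose that $u=O(r^{-\beta})$ at $0$, where $0\leq\beta<a$. Then $V_u=O(r^{-(\sigma+q\beta-N)_+-\delta})$, and \eqref{inteq} gives
\[
u=O\left(r^{-\max\{0,\Phi_1(\beta),\Phi_2(\beta)\}-\delta}\right)\quad\text{at }0.
\]
We have $\Phi_1(\beta)<\beta$ and $\Phi_2(\beta)<\beta$ on $[0,a)$; for $\Phi_2$ note that $\Phi_2(0)<0$ and $\Phi_2(a)=a-\frac{\sigma}{2(p-1)}$. By Step 1 the infimum of the exponents $\beta\geq 0$ for which $u=O(r^{-\beta})$ is less than $a$, so it must be $0$. Then $V_u$ is bounded near $0$, and $|u'|=O(r^{\frac1{p-1}-\delta})$. Hence $u\in C^1([0,\infty))$ and $u'(0)=0$.

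Suppose next that $u=O(r^{-\beta})$ at $\infty$, where $\beta>a$. Then
\begin{equation}\label{Vdecay}
V_u=O\left(r^{-\min\{\sigma,\,\sigma+q\beta-N\}+\delta}\right),\qquad u=O\left(r^{-\min\{m,\Phi_1(\beta),\Phi_3(\beta)\}+\delta}\right).
\end{equation}
We have $\Phi_3(a)=a+\frac\sigma{2(p-1)}$ and $\Phi_3(m)=m+\frac\Lambda{p-1}$, and $\Phi_3(\gamma)=\gamma$ if $\Lambda\leq0$. So $\min\{m,\Phi_1(\beta),\Phi_3(\beta)\}>\beta$ for $a<\beta<\gamma$. By Step 1 the supremum of the exponents $\beta$ for which $u=O(r^{-\beta})$ exceeds $a$, so it is at least $\gamma$.
\end{proof}

By Lemmas \ref{lemex} and \ref{lemreg}, we can \emph{fix a radial solution $U\in D^{1,p}(\R^N)$ with $U(0)=1$ that is an extremal of \eqref{ineq}}.

\subsection{The sliding quantity and its behavior at the origin}
For a radial solution $u$, put $y_u:=\E M_u$. By \eqref{fix} and \eqref{defJ}, with $J_u$ the function $J$ for the pair $(u,H_u)$,
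\begin{equation}\label{yform}
y_u=\frac{N-\zeta_u}{1+J_u}=(N-\zeta_u)\frac{u^{q-1}H_u}{M_u}\in(0,N).
\end{equation}
The quantity that we shall slide is
\[
X_u:=\begin{cases}N-y_u&\text{if }\Lambda>0,\\ \zeta_u&\text{if }\Lambda\leq0.\end{cases}
\]
Let $X_\infty:=N$ in the first case and $X_\infty:=\sigma$ in the second, and put $e_u:=X_\infty-X_u$. Then $X_u$ is continuous, $0<X_u<X_\infty$, and $X_{u_\lambda}(r)=X_u(\lambda r)$. Set $\kappa:=\min\{2,p'\}$.

\begin{lem}\label{lemzero}
For every radial solution $u$, the limit $x_u:=\lim_{r\to0}r^{-\kappa}X_u(r)$ exists in $(0,\infty)$. If $u,w$ are radial solutions and $M_u/M_w$ is nondecreasing and not constant, then $x_u<x_w$.
\end{lem}

\begin{proof}
As $r\to0$, the functions $M_u/r^N$ and $H_u/r^N$ have positive limits. Hence
\[
z_u\sim A_ur^{p'},\qquad J_u\sim\frac{q-1}{N+p'}A_ur^{p'},\qquad\mu_u\sim c\,r^{p'-1},
\]
for some $A_u>0$. Let $P^u_0$ be the probability measure proportional to $\rho^{N-\sigma}\mu_u\dd\rho$. Then $\int\rho^{-\beta}\dd P_0^u<\infty$ for $0\leq\beta<p'+N-\sigma$. Also $\eta(s)\leq Cs^\beta$ for $0\leq\beta\leq2$.

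If $p\leq2$, we can take $\beta=2$. Then \eqref{zeta} and dominated convergence give
\[
\zeta_u\sim Z_ur^2,\qquad Z_u:=\eta_0\int\rho^{-2}\dd P_0^u.
\]
If $p>2$, we can take some $\beta>p'$, and we get $\zeta_u=o(r^{p'})$.

By \eqref{yform}, $N-y_u=(\zeta_u+NJ_u)/(1+J_u)$. Recall also that $\Lambda\leq0$ implies $p<2$. Thus, for either sign of $\Lambda$,
\[
x_u=\begin{cases}Z_u&\text{if }p<2,\\ Z_u+\frac{N(q-1)}{N+p'}A_u&\text{if }p=2,\\ \frac{N(q-1)}{N+p'}A_u&\text{if }p>2.\end{cases}
\]
Under the hypothesis of the second claim, Lemma \ref{lemG} gives $A_u<A_w$. It also shows that $\mu_u/\mu_w$ is nondecreasing and not constant. For $p\leq2$, \eqref{cheb} with $P=P_0^w$ and $f=\rho^{-2}$ then gives $Z_u<Z_w$.
\end{proof}

\subsection{Behavior of the reference solution at infinity}

\begin{lem}\label{leminf}
The reference solution $U$ has the following properties.

{\rm(i)} $U\asymp\Gamma$. If $\Lambda>0$, then $M_U(\infty)<\infty$. If $\Lambda\leq0$, then $\int_0^\infty\rho^N\mu_U\dd\rho<\infty$ and $U$ satisfies \eqref{prof}.

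{\rm(ii)} There are $\nu>0$ and $k\geq0$ such that $e_U\asymp r^{-\nu}(\log r)^k$ on $[2,\infty)$.

{\rm(iii)} As $\lambda\to1$, we have $e_U(\lambda r)/e_U(r)\to1$ uniformly in $r>0$.
\end{lem}

\begin{proof}
Let $\Lambda>0$. By \eqref{exp1}, $\sigma+(2q-1)m-2N=(2q-p)(m-a)>0$. Put
\[
\nu:=\min\{\Lambda,\ \sigma+(2q-1)m-2N\}>0.
\]
Lemma \ref{lemreg} and \eqref{Vdecay} give $r^NV_UU^{q-1}=O(r^{-\nu+\delta})$, so $M_U(\infty)<\infty$. Hence $U\asymp\Gamma$, and $\mu_U\asymp r^{-qm-1}$ on $[1,\infty)$. By \eqref{defH}, on $[2,\infty)$ the function $H_U$ is comparable to $r^{N-\sigma}$, $r^{N-\sigma}\log r$ or $r^{2N-\sigma-qm}$, according as $qm>N$, $qm=N$ or $qm<N$. By \eqref{yform}, $e_U=y_U\asymp U^{q-1}H_U$ there. This proves (ii), with $k\in\{0,1\}$.

Let $\Lambda\leq0$. Since $q\gamma>N$, Lemma \ref{lemreg} gives $U^q\in L^1(\R^N)$, that is, $\int\rho^N\mu_U\dd\rho<\infty$. By \eqref{defH}, $H_U\asymp r^N(1+r)^{-\sigma}$. Let $v$ be the fixed point of $T_{H_U}$ from Lemma \ref{lemsub}(ii). Lemma \ref{lemsub}(i), applied in both directions, shows that $U/v$ is constant. So $U$ satisfies \eqref{prof}, and $\mu_U\asymp\Gamma^q/r$ on $[1,\infty)$. Since $\eta(s)h(s)\asymp\min\{s^2,s^{-\sigma}\}$, formula \eqref{zeta} gives for $r\geq2$
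\[
e_U(r)\asymp r^{-2}\int_0^r\rho^{N+2}\mu_U\dd\rho+r^\sigma\int_r^\infty\rho^{N-\sigma}\mu_U\dd\rho.
\]
This proves (ii), with $\nu=\min\{2,q\gamma-N\}$.

For (iii), consider the class of positive functions $f$ such that $f(\lambda r)/f(r)\to1$ uniformly in $r$ as $\lambda\to1$. It is closed under sums, products and quotients. It contains every $f$ with $\E f$ bounded, hence $h$, $U^{q-1}$, $H_U$ and $M_U$. It contains $\eta$ by Lemma \ref{lemker}(ii). If $f$ is in the class, then so is $r\mapsto\int f(\rho/r)\rho^N\mu_U\dd\rho$, provided that the integral is finite. By \eqref{zeta}, the class therefore contains $\sigma-\zeta_U$ and $N-\zeta_U$. By \eqref{yform} it also contains $y_U$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{gth1}: uniqueness of radial solutions}\label{sec4}

Throughout this section $u$ is an arbitrary radial solution. Nothing is assumed about its energy or its rate of decay.

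\subsection{A strong comparison principle}
The inequality between $X_u$ and $X_{U_\lambda}$ turns out to be strict not only at every point, but also at $0$ and at $\infty$.

\begin{lem}\label{lemstrong}
Let $w=U_\lambda$ for some $\lambda>0$. Suppose that $X_u\leq X_w$ on $(0,\infty)$ and $u\neq w$. Then
\[
X_u<X_w\ \text{ and }\ z_u<z_w\ \text{ on }(0,\infty),\qquad x_u<x_w,\qquad\liminf_{r\to\infty}\frac{e_u(r)}{e_w(r)}>1.
\]
\end{lem}

\begin{proof}
First, $M_u\succeq M_w$. If $\Lambda>0$, this is the hypothesis. If $\Lambda\leq0$, the hypothesis says that $H_u\succeq H_w$, and Lemma \ref{lemsub}(i) applies. The ratio $M_u/M_w$ is not constant. Otherwise $u=cw$, the equation gives $c^{p-1}=c^{2q-1}$, and so $c=1$.

By Lemma \ref{lemG}, $u\succeq w$, and $\varphi:=\mu_u/\mu_w$ is nondecreasing and not constant. Lemma \ref{lemH}(i) now gives $\zeta_u<\zeta_w$ everywhere, and Lemma \ref{lemM} gives $y_u>y_w$ everywhere. Hence $X_u<X_w$, and $z_u<z_w$ by Lemma \ref{lemG}. Lemma \ref{lemzero} gives $x_u<x_w$. It remains to prove the claim at infinity.

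\smallskip
\emph{The case $\Lambda>0$.} The function $Q:=u^{q-1}H_u/(w^{q-1}H_w)$ is strictly increasing. Put $g:=(q-1)z_ww^{q-1}H_w>0$. By \eqref{parts} and $z_u\leq z_w$, for $r\geq2$ we have
\[
M_u(r)\leq Q(r)M_w(r)-\int_0^r\left(Q(r)-Q(s)\right)g(s)\frac{\mathrm ds}s\leq Q(r)\left(M_w(r)-c_1\right),
\]
where $c_1:=\left(1-Q(1)/Q(2)\right)\int_0^1g\,\frac{\mathrm ds}s>0$. By \eqref{yform}, $\zeta_u\leq\zeta_w$ and Lemma \ref{leminf}(i),
\[
\frac{e_w}{e_u}=\frac{y_w}{y_u}\leq\frac{M_u}{QM_w}\leq1-\frac{c_1}{M_w(\infty)}<1\qquad\text{on }[2,\infty).
\]

\smallskip
\emph{The case $\Lambda\leq0$.} Choose $R$ with $\varphi(R)>\varphi(0+)$, and put $\chi:=(1-\varphi/\varphi(R))_+$. Then $\chi$ is nonincreasing, $0\leq\chi<1$, $\chi\not\equiv0$, and $\chi=0$ on $[R,\infty)$. Moreover $\mu_u\succeq(1-\chi)\mu_w$, since the ratio equals $\max\{\varphi,\varphi(R)\}$. Write $P_r=P_r^{\mu_w}$. Lemma \ref{lemH}(i) and \eqref{zeta} give
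\begin{equation}\label{ratio}
\frac{e_u(r)}{e_w(r)}\geq\frac{1-b(r)}{1-\int\chi\dd P_r},\qquad b(r):=\frac{\int\eta(\rho/r)\chi(\rho)\dd P_r(\rho)}{\int\eta(\rho/r)\dd P_r(\rho)}.
\end{equation}
By Lemma \ref{leminf}(i), there is a probability measure $P_\infty$ proportional to $\rho^N\mu_w\dd\rho$. As $r\to\infty$, dominated convergence gives $\int\chi\dd P_r\to\int\chi\dd P_\infty\in(0,1)$. Multiply the numerator and the denominator of $b(r)$ by $r^2$. Dominated convergence for the first and Fatou's lemma for the second yield
\[
\limsup_{r\to\infty}b(r)\leq\frac{\int\rho^2\chi\dd P_\infty}{\int\rho^2\dd P_\infty}<\int\chi\dd P_\infty.
\]
The strict inequality follows from \eqref{cheb} if $\int\rho^2\dd P_\infty<\infty$. Otherwise the middle term is $0$. With \eqref{ratio}, this proves the claim.
\end{proof}

\subsection{A lower bound at infinity}
The next lemma allows the sliding to start. It replaces any assumption on the energy of $u$.

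\begin{lem}\label{lemstart}
There is $c>0$ such that $e_u\geq c\,e_U$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $\hat X:=\max\{X_u,X_U\}$. Then $\hat X=O(r^\kappa)$ at $0$, and $0\leq\hat X-X_U\leq e_U$. By Lemma \ref{leminf}(ii),
\begin{equation}\label{L1}
\int_0^\infty(\hat X-X_U)\frac{\mathrm dr}r<\infty.
\end{equation}

\emph{The case $\Lambda>0$.} Choose $\hat M>0$ with $\E\hat M=N-\hat X$. Then $M_u\succeq\hat M$, and $\hat M\asymp M_U$ by \eqref{L1}. Put $v:=\cG[\hat M]$. Then $v\asymp U$ and $\mu_v\asymp\mu_U$. Lemma \ref{lemH}(ii) gives $H_v'\asymp H_U'$, and hence $\E\cM[v,H_v]\asymp y_U$.

On the other hand, Lemmas \ref{lemG} and \ref{lemH}(i) give $u\succeq v$ and $H_u\succeq H_v$. By Lemma \ref{lemM},
\[
e_u=y_u\geq\E\cM[v,H_v]\geq c\,y_U=c\,e_U.
\]

\emph{The case $\Lambda\leq0$.} Choose $\hat H>0$ with $\E\hat H=N-\hat X$. Then $H_u\succeq\hat H$. By \eqref{L1}, $\hat H\asymp H_U\asymp r^N(1+r)^{-\sigma}$, so $\hat H$ is admissible. Let $v=T_{\hat H}v$ be given by Lemma \ref{lemsub}(ii). Both $v$ and $U$ satisfy \eqref{prof}, so $\mu_v\asymp\mu_U$.

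By Lemmas \ref{lemsub}(i) and \ref{lemG}, $\mu_u\succeq\mu_v$. The two parts of Lemma \ref{lemH} now give $e_u\geq\sigma-\zeta_v\geq c\,e_U$.
\end{proof}

\subsection{Completion of the proof}
Define
\[
\Sigma:=\{\lambda>0:\ X_u(r)\leq X_U(\lambda r)\ \text{ for all }r>0\}.
\]

{\bf Step 1.} Every sufficiently large $\lambda$ belongs to $\Sigma$.

By Lemma \ref{leminf}(ii), $e_U(\lambda r)/e_U(r)\to0$ as $\lambda\to\infty$, uniformly for $r\geq2$. By Lemma \ref{lemstart}, for large $\lambda$ we therefore have $e_U(\lambda r)\leq e_u(r)$ on $[2,\infty)$. This is the required inequality on that interval.

On $(0,2]$ we have $X_u\leq\min\{Cr^\kappa,X_\infty-\delta\}$ for some $C,\delta>0$. Choose $R$ such that $X_U\geq X_\infty-\delta$ on $[R,\infty)$, and then $c>0$ such that $X_U(s)\geq cs^\kappa$ on $(0,R]$. If $c\lambda^\kappa\geq C$, then $X_u(r)\leq X_U(\lambda r)$ on $(0,2]$, whether $\lambda r\leq R$ or $\lambda r\geq R$.

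\medskip
{\bf Step 2.} Let $\lambda_0:=\inf\{\lambda>0:[\lambda,\infty)\subset\Sigma\}$. We show that $\lambda_0>0$ and $u=U_{\lambda_0}$.

Every $\lambda\in\Sigma$ satisfies $x_u\leq\lambda^\kappa x_U$, so $\lambda_0>0$. By continuity, $[\lambda_0,\infty)\subset\Sigma$. Suppose that $u\neq U_{\lambda_0}$, and apply Lemma \ref{lemstrong} with $w=U_{\lambda_0}$.

Since $x_u<\lambda_0^\kappa x_U$, Lemma \ref{lemzero} gives $r_1>0$ such that $X_u(r)\leq X_U(\lambda r)$ for $r\leq r_1$ and all $\lambda$ close to $\lambda_0$.

Next, there are $\varepsilon>0$ and $r_2>r_1$ such that $e_u(r)\geq(1+\varepsilon)e_U(\lambda_0r)$ for $r\geq r_2$. By Lemma \ref{leminf}(iii), $e_u(r)\geq e_U(\lambda r)$ for $r\geq r_2$ and all $\lambda$ close to $\lambda_0$.

Finally, on the compact interval $[r_1,r_2]$, the strict inequality $X_u(r)<X_U(\lambda_0r)$ persists for $\lambda$ close to $\lambda_0$.

Thus $\Sigma$ contains a neighborhood of $\lambda_0$, contrary to the definition of $\lambda_0$. Hence $u=U_{\lambda_0}$. If $u(0)=1$, then $\lambda_0=1$ and $u=U$. This proves uniqueness.

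\medskip
{\bf Step 3.} We prove the remaining properties of $U$.

We already know that $U\in D^{1,p}(\R^N)$ and $U\asymp\Gamma$. Taking $u=U$ in Step 2 gives $[1,\infty)\subset\Sigma$. For $\lambda>1$ we have $U_\lambda\neq U$, so Lemma \ref{lemstrong} yields $z_U(r)<z_U(\lambda r)$. Hence $z_U=-rU'/U$ is strictly increasing. It tends to $0$ at the origin, and its limit at infinity is $\gamma$ because $U\asymp\Gamma$. In particular $r^\gamma U$ is increasing, and it is bounded when $\Lambda\neq0$.

This proves Theorem \ref{gth1}. Theorem \ref{th1} is the case $\sigma=2p$. \qed

\section{Proof of Theorems \ref{th2} and \ref{gth2}: classification of solutions}\label{sec5}

\begin{proof}[Proof of Theorem \ref{gth2}]
(i) The listed functions are extremals, because $U$ is one. Conversely, let $u$ be an extremal. Then $|u|$ is an extremal as well. By the P\'olya--Szeg\H{o} inequality, equality must hold in the Riesz rearrangement inequality for $\cI(|u|)$. The kernel $|x|^{-\sigma}$ is strictly decreasing, so equality forces $|u|^q$ to be a translate of its symmetric decreasing rearrangement \cite[Theorem 3.9]{LL}.

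After a translation, a positive multiple of $|u|$ therefore satisfies the hypotheses of Lemma \ref{lemreg}. By Theorem \ref{gth1}, $|u(x)|=c\,U(\lambda|x-x_0|)$ with $c,\lambda>0$. This function is positive and of class $C^1$, so $u/|u|\in W^{1,p}_{\rm loc}(\R^N)$. Since $u/|u|$ takes only the values $\pm1$, it is constant.

(ii) The listed functions are solutions, by the invariances of \eqref{gen}. Conversely, let $u\in D^{1,p}(\R^N)$ be a nonzero nonnegative weak solution. It is a weak supersolution of the $p$-Laplace equation, so it is positive by the weak Harnack inequality. By Theorem \ref{thsym} it is radial and decreasing about some point $x_0$. By Lemma \ref{lemreg} its profile is a radial solution. Theorem \ref{gth1} then gives
\[
u(x)=\lambda^{\frac{N-p}p}U(\lambda|x-x_0|),\qquad\lambda=u(x_0)^{\frac p{N-p}}.\qedhere
\]
\end{proof}

Taking $\sigma=2p$ gives Theorem \ref{th2} and Corollary \ref{cor1}. In this case the only symmetry result needed is Theorem \ref{thDLL}.

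\end{document}
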